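# The sharp number of unstable directions of the elliptic regular polygon, and instability without symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ou and Wang proved that the elliptic relative equilibrium of the regular $n$-gon has at least two Floquet multipliers outside the unit circle at every eccentricity. We prove that it has at least $n-1$, and that this is optimal for every $n\ge7$. We then drop the symmetry. For every central configuration of $n$ equal masses, the spectrally stable eccentricities have measure at most $C\exp(-n^c)$. The circular motion is unstable as soon as $n\ge11$, where the previous threshold was $24306$.

## 1. Introduction and results

Let $a\in\mathbb C^n$, $n\ge3$, be a planar central configuration with masses $m_j>0$ and centre of mass $0$. Write $r_{jh}=|a_j-a_h|$, $U=\sum_{j<h}m_jm_h/r_{jh}$, $I=\sum m_j|a_j|^2$ and $\lambda=U/I$. For each eccentricity $e\in[0,1)$, the configuration generates a Kepler homographic motion. In rotating–pulsating coordinates its linearization is (see [MS], [OW], [HW2, §2])

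$$v''+2Jv'=\frac{Rv}{1+e\cos\theta},\tag{1}$$

where $J$ is multiplication by $i$ and, with $u_{jh}=(a_j-a_h)/r_{jh}$,

$$(Rv)_j=v_j+\frac1{2\lambda}\sum_{h\ne j}\frac{m_h}{r_{jh}^3}\Big((v_j-v_h)+3u_{jh}^2\,\overline{(v_j-v_h)}\Big).\tag{2}$$

The real-linear map $R$ is symmetric for the mass inner product. Its eigenvalues are $1,1$ on translations and $3,0$ on $a,Ja$. The orthogonal complement $W$ of these directions is invariant under $R$ and $J$ and has real dimension $2n-4$.

Let $M_e$ be the monodromy of (1) on $W$. Let $\nu(e)$ be the number of its eigenvalues of modulus greater than $1$, counted with multiplicity. The motion is *spectrally stable* if $\nu(e)=0$ and *hyperbolic* if $\nu(e)=2n-4$. We write $\operatorname{spr}$ for spectral radius, and $c,C$ for positive absolute constants.

### Previous results

For the regular $n$-gon with equal masses, Moeckel [Mo] proved instability at $e=0$. Ou and Wang [OW] proved that one Fourier mode is hyperbolic for all $n\ge3$ and all $e$, so that $\nu(e)\ge2$. The parity theorem of Hu and Wu [HW1] supplies one more multiplier for even $n\ge6$. Hyperbolicity for all $e$ is known for $n=3$ [HLS], for $n=4$ [HO], and, using numerical checks, for $n=5$ [OW]. I know of no earlier lower bound that is valid for all $e$ and grows with $n$.

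For arbitrary configurations of equal masses, Roberts [Ro] proved instability at $e=0$ when $n\ge24306$. Moeckel's conjecture that a stable circular motion needs a dominant mass [ACS, Problem 15] was recently proved for $n=4$ [HW2]. The general instability criteria for $e>0$ need hypotheses on the configuration, such as odd Morse index [HW1], strong nondegeneracy [IM], or a nonvanishing condition near $e=1$ [HW3].

### New results

**Theorem 1.** Consider the regular $n$-gon with equal masses, $n\ge3$.

1. For every $e\in[0,1)$, every Fourier mode in $W$ is unstable, and $\nu(e)\ge n-1$.
2. If $n\ge7$, then $\nu(0)=n-1$. Hence $\min_{0\le e<1}\nu(e)=n-1$.
3. If $n\ge8$, then $\operatorname{spr}M_e\ge c\,(1-e^2)^{-1/2}\exp\big(cn/\sqrt{\log n}\big)$ for every $e\in[0,1)$.

**Theorem 2.** Let $a$ be any planar central configuration of $n\ge3$ positive masses. Put $\mu=\max m_j/\sum m_j$ and $t=\mu^{-1/4}/\log n$. Let $E\subset[0,1)$ be the set of spectrally stable eccentricities.

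1. The Lebesgue measure of $E$ satisfies $|E|\le C\exp(-t^c)$. For equal masses, $|E|\le C\exp(-n^c)$.
2. If $0\in E$, then $\mu\ge c/(\log n)^4$.

**Theorem 3.** For $n\ge11$, every planar circular relative equilibrium of $n$ equal masses is spectrally unstable.

I do not prove that $E$ is empty for large $t$, and I do not determine the exact minimum of $\nu$ for the hexagon.

Besides standard analysis and the hyperbolic mode of [OW], the proofs use three results.

* **(R1)** [HW1, Theorem A]. If $J^T=-J$, $J^2=-1$, and $R$ is real symmetric with $\det R<0$, then (1) has a real multiplier greater than $1$ for every $e\in[0,1)$. We use this only for the mode $l=n/2$.
* **(R2)** [HO]. The square with equal masses is hyperbolic for every $e\in[0,1)$.
* **(R3)** [K]. Let $A,B$ be $m\times m$ matrices with $A$ Hermitian. The eigenvalues of $A$ and $A+B$ can be paired so that they differ by at most $(\log_2m+2.038)\|B\|$.

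Section 2 builds on Hu and Wu [HW1]. They factor the monodromy in complex time, and use positivity of a pairing to show that its trace is not real when $k(\alpha-\beta)\Gamma\neq0$, in the notation below. In [HW2] they use a complex-trace bound for the centred triangle. We need a formula for the whole trace, because $\Gamma\to0$ in the second mode as $n\to\infty$. The use of subharmonicity in Section 5 is in the spirit of Herman [He]. Section 6 starts from Roberts's trace condition.

## 2. A formula for the trace

Let $M$ be the $4\times4$ monodromy of

$$v''+2i\sigma v'=\frac{Hv}{1+e\cos\theta},\qquad \sigma=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad H=\begin{pmatrix}\alpha&k\\k&\beta\end{pmatrix},\tag{3}$$

where $v\in\mathbb C^2$ and $H$ is real. Assume $0<e<1$, and put
$$b=\sqrt{1-e^2},\qquad \eta=e^2/4,\qquad x_0=2/(1+b)\in(1,2).$$
A star denotes the exchange of $\alpha$ and $\beta$. Define

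$$A=\alpha^2-\alpha-\tfrac13k^2,\qquad B=k(\alpha-\tfrac13\beta-1),$$
$$X_0=\tfrac12(-A,B),\quad P=(p_1,p_2)=HX_0,\quad X_1=(\tfrac13p_1,-p_2),\quad Q=(q_1,q_2)=H(X_0+X_1),$$
$$\Gamma=\tfrac49k^2-\tfrac13(\alpha-\beta)^2-\tfrac23(\alpha+\beta)+1,\qquad \tau=\tfrac14(AB^*-A^*B)=\tfrac14k(\alpha-\beta)\Gamma,$$
$$2\gamma=(\beta-1)B-\tfrac13kA+\eta(B+B^*)-\tfrac14(AB^*+A^*B)-\tfrac49k(p_1+p_1^*).$$

With $x=-(2/e)\exp(i\theta)$ and $\vartheta=x\,d/dx$, equation (3) becomes

$$\vartheta(\vartheta+2\sigma)v=gHv,\qquad g(x)=\frac{x}{1-x+\eta x^2}.\tag{4}$$

The circle $|x|=2/e$ encloses exactly the singular points $0$ and $x_0$.

The transposed equation is $\vartheta(\vartheta-2\sigma)u=gHu$. Exchanging the two coordinates turns it into the starred version of (4). If $u$ solves the transposed equation and $v$ solves (4), then
$$[u,v]=u^T\vartheta v-(\vartheta u)^Tv+2u^T\sigma v$$
is constant.

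The proof below shows that (4) has unique solutions on $(0,x_0)$ of the form
$$\Phi=x^2\mathbf e_2+O(x^3),\qquad X=X_0+X_1x+(\tfrac18q_1\mathbf e_1+\tau\mathbf e_2\log x)x^2+O(x^3\log x).$$
Let $\Psi$ and $Y$ be $\Phi^*$ and $X^*$ with their coordinates exchanged. They solve the transposed equation.

**Proposition 4.** These four functions have limits at $x_0$, and

$$\operatorname{tr}M=4-\frac{2\pi^2}{b}\Big(\Psi^THX+Y^TH\Phi+(\gamma+i\pi\tau)\,\Psi^TH\Phi\Big)\Big|_{x=x_0}.\tag{5}$$

*Proof. The point $0$.* This is a regular singular point with exponents $-2,0,0,2$. The solutions are convergent series $\sum_{j\ge-2}v_j(\ell)x^j$, with each $v_j$ a polynomial in $\ell=\log x$. Writing $\partial=d/d\ell$, equation (4) reads

$$w_j=(j+\partial)(j+\partial+2\sigma)v_j,\qquad w_{j+1}=w_j-\eta w_{j-1}+Hv_j.\tag{6}$$

The free data are $v_{-2}\in\mathbb C\mathbf e_1$, $v_0(0)\in\mathbb C^2$ and $\mathbf e_2^Tv_2(0)$. The operator $\partial$ induces a linear map $N$ on solutions, and the local monodromy is $\exp(2\pi iN)$.

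Suppose first that $v_{-2}=0$. Then $v_0$ is constant, and (6) gives
$$v_1=\operatorname{diag}(\tfrac13,-1)Hv_0,\qquad w_2=H(v_0+v_1),\qquad \mathbf e_2^Tw_2=-(B^*,A^*)\cdot v_0.$$
Taking $v_0=0$ and $v_0=X_0$ produces $\Phi$ and $X$. The leading coefficient of $Y$ is $Y_0=\frac12(B^*,-A^*)$, so $[Y,v]=2Y_0^T\sigma v_0=(B^*,A^*)\cdot v_0$. Therefore

$$Nv=-\tfrac12[Y,v]\,\Phi,\qquad [\Psi,v]=0\qquad\text{when }v_{-2}=0.\tag{7}$$

In particular $NX=\tau\Phi$ and $N\Phi=0$.

Now let $V$ be a solution with $v_{-2}=\mathbf e_1$ and $v_0(0)=0$. Then
$$w_{-1}=(\alpha,k),\quad v_{-1}=(-\alpha,k/3),\quad w_0=-(A,B),\quad v_0=X_0\ell.$$
Thus $NV=X+\xi\Phi$ for some number $\xi$. At $\ell=0$, the next steps of (6) give
$$w_1=-(A+\eta\alpha,\ B+\eta k),\qquad v_1=\big(-\tfrac13(A+\eta\alpha)-\tfrac49p_1,\ B+\eta k\big),$$
$$2\xi+\tau=\mathbf e_2^Tw_2=(\beta-1)B-\tfrac13kA+\eta(B+B^*)-\tfrac49kp_1.$$
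Reading off the coefficient of $x^0\ell^0$ in the pairings, and using $\tau^*=-\tau$, we find
$$[\Psi,V]=-2,\qquad [Y,V]=Y_0^TX_0-\tfrac49kp_1^*+\tau.$$
Hence $2\xi+[Y,V]=2\gamma$. Together with (7), this shows that for every solution $v$,

$$-2Nv=[\Psi,v]X+[Y,v]\Phi+\gamma[\Psi,v]\Phi,\qquad -2N^2v=\tau[\Psi,v]\Phi,\qquad N^3=0.\tag{8}$$

*The point $x_0$.* The system for $(v,\vartheta v)$ has a simple pole with residue $\begin{pmatrix}0&0\\-H/b&0\end{pmatrix}$, whose square is zero. So every solution has a limit $v(x_0)$, and $\vartheta v$ grows at most logarithmically. The same holds for the transposed equation.

The local monodromy is $1+2\pi iK$, where $Kv$ is the holomorphic solution with $Kv(x_0)=0$ and $\vartheta Kv(x_0)=-Hv(x_0)/b$. Consequently

$$[u,Kv]=-u(x_0)^THv(x_0)/b.\tag{9}$$

*The product.* The matrix $M$ is conjugate to the product of the two local monodromies. Since $N$ and $K$ are nilpotent,
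$$\operatorname{tr}M=4-4\pi^2\operatorname{tr}(NK)-4\pi^3i\operatorname{tr}(N^2K).$$
The composition of $K$ with a rank-one map $v\mapsto[u,v]w$ has trace $[u,Kw]$. Now (8) and (9) give (5). ∎

## 3. Two criteria valid at every eccentricity

In this section $\alpha,\beta\ge\frac32$ and $k>0$. Inequalities between vectors or matrices are entrywise. The conclusions of Lemmas 5 and 6 extend to $e=0$ by continuity, so we assume $e>0$.

Write $g=\sum_{m\ge1}g_mx^m$. Then $g_1=g_2=1$ and $g_m=g_{m-1}-\eta g_{m-2}$. Factoring the denominator of $g$ gives $g_mx_0^m=x_0\sum_{h=0}^{m-1}(x_0-1)^h$. Thus

$$0<g_{m+1}\le g_m,\qquad 1\le g_mx_0^m\le1/b.\tag{10}$$

The coefficients of $\Phi=\sum\Phi_jx^j$ satisfy

$$j(j+2\sigma)\Phi_j=H\sum_{m\ge1}g_m\Phi_{j-m}\qquad(j\ge3),\tag{11}$$

so they are nonnegative. By (10), the $j$-th partial sum of $\mathbf e_2^T\Phi(x_0)$ is at least $1+\beta/(j(j-2))$ times the preceding one. Therefore

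$$\mathbf e_2^T\Phi(x_0)\ge\prod_{j\ge3}\Big(1+\frac{\beta}{j(j-2)}\Big)\ge\frac32\cdot\frac{19}{16}\cdot\frac{11}{10}\cdot\frac{17}{16}>2.\tag{12}$$

Likewise $\Psi\ge0$ and $\mathbf e_1^T\Psi(x_0)>2$. So $\Sigma:=\Psi(x_0)^TH\Phi(x_0)\ge4k$, and (5) gives

$$|\operatorname{Im}\operatorname{tr}M|=2\pi^3|\tau|\Sigma/b\ge8\pi^3k|\tau|/b.\tag{13}$$

Since $2\pi^3/15>4.1$, we obtain the first criterion.

**Lemma 5.** If $k^2|(\alpha-\beta)\Gamma|\ge\frac1{15}$, then $|\operatorname{tr}M|\ge4.1$ for all $e\in[0,1)$.

The second criterion treats matrices near $(\alpha,\beta,k)=(\frac{11}2,\frac32,\frac92)$, where $\Gamma=0$.

**Lemma 6.** Suppose that $\beta=\frac32$, and that $2\alpha/11$ and $2k/9$ lie in $[1-\frac1{1500},1]$. Then $|\operatorname{tr}M|\ge4.1$ for all $e\in[0,1)$.

*Proof.* We may assume $|\operatorname{Im}\operatorname{tr}M|\le4.1$. Then (13) gives $|\tau|/b<1/250$. We show that the real part of the trace is very negative.

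*Step 1: the coefficients.* At $(\frac{11}2,\frac32,\frac92)$ we have $A=B=18$, $A^*=B^*=-6$, and
$$P=(-9,-27),\quad P^*=(-9,-3),\quad Q=(96,0),\quad Q^*=(0,0),\quad\gamma=36+6\eta.$$
All of these are polynomials of degree at most $4$ in $\alpha,\beta,k$. At this point, the sum of the absolute values of the monomials is at most $43$ for each of $A,B,A^*,B^*$. It is therefore at most $215$ for the entries of $P,P^*$, at most $2365$ for those of $Q,Q^*$, and at most $1000$ for $\gamma$.

Under our hypothesis each monomial changes by a fraction at most $4/1500$. Hence

$$P,P^*\le0,\qquad Q,Q^*\ge-(7,7),\qquad\gamma\ge33.\tag{14}$$

*Step 2: the logarithmic term.* Define $\chi=\sum_{j\ge3}\chi_jx^j$ by
$$j(j+2\sigma)\chi_j=H\sum_{m\ge1}g_m\chi_{j-m}+2(j+\sigma)\Phi_j.$$
Let $h_m=1+\frac12+\dots+\frac1m$. Since $\frac{2(j\pm1)}{j(j\pm2)}\le\frac2{j-2}$, induction gives $0\le\chi_j\le2h_{j-2}\Phi_j$. By (10) and (11), $\Phi_jx_0^j\le H\Phi(x_0)/(b(j-2)^2)$. Euler's identity $\sum h_m/m^2=2\zeta(3)<\frac52$ then yields
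$$0\le\chi(x_0)\le5H\Phi(x_0)/b.$$

Put $Z=X-\tau(\Phi\log x-\chi)$. We have $H^2\le15H$ entrywise, so at $x_0$

$$|\Psi^TH(X-Z)|\le|\tau|(1+75/b)\Sigma\le\tfrac12\Sigma.\tag{15}$$

The operator $\vartheta(\vartheta+2\sigma)-gH$ sends $\Phi\log x-\chi$ to $2x^2\mathbf e_2$. Hence $Z=X_0+X_1x+\frac18q_1\mathbf e_1x^2+\cdots$ is a power series whose coefficients obey (11) for $j\ge3$.

*Step 3: positivity.* Let $F=Z+8\Phi=\sum F_jx^j$. The entries of $H$ lie in $[\frac32,\frac{11}2]$, so (14) gives $HF_2\ge(7,7)$. For $j\ge3$, the contribution of $F_0,F_1,F_2$ to the right side of (11) is
$$g_jP+g_{j-1}(Q-P)+g_{j-2}HF_2=g_{j-1}Q+g_{j-2}(HF_2-\eta P).$$
This is nonnegative by (10) and (14). By induction, $F_j\ge0$ for $j\ge3$. The first three terms of $HF(x_0)$ add up to
$$(1-x_0)P+x_0Q+x_0^2HF_2\ge0.$$
Thus $HF(x_0)\ge0$. With (15), this gives $\Psi^THX\ge-\frac{17}2\Sigma$ at $x_0$.

The starred version of the argument gives $Y^TH\Phi\ge-\frac{17}2\Sigma$. By (5) and (14),
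$$\operatorname{Re}\operatorname{tr}M\le4-32\pi^2\Sigma/b<-4.1.\qquad∎$$

## 4. The polygon: proof of Theorem 1

### 4.1 Fourier modes

Take $m_j=1$ and $a_j=\zeta^j$, where $\zeta=\exp(2\pi i/n)$. Put $\phi_j=\pi j/n$ and
$$S=\sum_{j=1}^{n-1}\csc\phi_j=4\lambda,\qquad \Lambda_l=\frac1S\sum_{j=1}^{n-1}\frac{\sin^2l\phi_j}{\sin^3\phi_j}.$$
Substitute $v_j=\sum_{l\bmod n}z_l\zeta^{(l+1)j}$ into (1) and (2), using $u_{jh}^2=-\zeta^{j+h}$. This gives
$$(1+e\cos\theta)(z_l''+2iz_l')=(1+\tfrac12\Lambda_{l+1})z_l-\tfrac32(\Lambda_l-1)\overline{z_{-l}}.$$
The space $W$ is $\{z_0=z_{-1}=0\}$. The mode $z_1$ decouples, since $\Lambda_1=1$. It is the hyperbolic mode of [OW] and contributes exactly $2$ to $\nu(e)$.

For $2\le l\le n/2$, the vector $(z_l,-\overline{z_{-l}})$ solves (3) with

$$\alpha=1+\tfrac12\Lambda_{l+1},\qquad\beta=1+\tfrac12\Lambda_{l-1},\qquad k=\tfrac32(\Lambda_l-1).\tag{16}$$

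For $l<n/2$, the multipliers of this mode are the eigenvalues of $M$ together with their conjugates. For $l=n/2$, they are the eigenvalues of $M$.

It follows that $\nu(e)\ge n-1$ if each $M$ has an eigenvalue outside the unit circle, with equality if each has exactly one. There are no such modes for $n=3$, and (R2) covers $n=4$. From now on $n\ge5$.

### 4.2 The coefficients

Let $d_l=\Lambda_{l+1}-\Lambda_l=S^{-1}\sum_j\sin((2l+1)\phi_j)/\sin^2\phi_j$. Then $d_{-1}=-1$, $d_0=1$, $d_{n-1-l}=-d_l$, and

$$d_{l+1}-2d_l+d_{l-1}=-\frac4S\sum_j\sin((2l+1)\phi_j)=-\frac4S\cot\frac{(2l+1)\pi}{2n}.\tag{17}$$

So the piecewise linear interpolant of $d_l$ is concave on $[-\frac12,\frac n2]$, and it vanishes at $-\frac12$ and $\frac{n-1}2$. In particular $\Lambda_l$ is nondecreasing for $0\le l\le n/2$, and $\alpha\ge\beta\ge\frac32$ in (16).

Put
$$\delta=\delta_n=\frac{2\sum\sin\phi_j}{\sum\csc\phi_j},\qquad y=6+2\,\frac{\tan(\pi/2n)}{\tan(3\pi/2n)}\in\Big(6,\frac{20}3\Big).$$
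From (17),

$$\Lambda_2=4-2\delta,\qquad\Lambda_3=9-y\delta.\tag{18}$$

For convex $f$, the average $\frac1{n-1}\sum_{j=1}^{n-1}f(j/n)$ is nondecreasing in $n$. This standard fact follows by applying convexity to $\frac jn=\frac{n-j}n\cdot\frac j{n+1}+\frac jn\cdot\frac{j+1}{n+1}$ and summing. Applied to $\csc\pi x$ and $-\sin\pi x$, it shows that $\delta_n$ is nonincreasing. Since $\delta_5=1.118\ldots$, $\delta_7=0.9504\ldots$ and $\delta_8=0.896\ldots$, we get

$$\delta<1.12\ \ (n\ge5),\qquad \delta<0.951,\ \Lambda_3>2.66\ \ (n\ge7),\qquad\Lambda_3>3\ \ (n\ge8).\tag{19}$$

### 4.3 The mode $l=2$

Here $\alpha=\frac{11}2-\frac12y\delta$, $\beta=\frac32$ and $k=\frac92-3\delta$. If $\delta\le10^{-3}$, Lemma 6 applies. Otherwise we compute
$$-\Gamma=\delta\big(12-\tfrac53y-4\delta+\tfrac1{12}y^2\delta\big)\ge\tfrac8{27}\delta(3-\delta).$$
The inequality holds because the bracket decreases in $y$ while $y\delta<10$. Hence
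$$k^2|(\alpha-\beta)\Gamma|\ge\tfrac49\,\delta(3-\delta)(3-2\delta)^2(6-5\delta).$$
The right side is log-concave on $[10^{-3},1.12]$ and exceeds $0.07$ at both endpoints. So Lemma 5 applies.

### 4.4 The modes $3\le l\le n/2$

Write $\Lambda=\Lambda_l=\sum_{j=0}^{l-1}d_j$. By concavity, $d_j/(2j+1)$ is nonincreasing for $0\le j\le l$. Therefore $d_{l-1}\le(2l-1)\Lambda/l^2$ and $d_l\le\frac{2l+1}{2l-1}d_{l-1}$. It follows that $d_l+d_{l-1}\le4\Lambda/l$ and $d_l-d_{l-1}\le2\Lambda/l^2$. Thus

$$0\le\alpha-\beta\le\tfrac23\Lambda,\qquad\alpha+\beta\le2+\tfrac{10}9\Lambda,\qquad\Gamma\ge\tfrac1{27}(23\Lambda^2-74\Lambda+18).\tag{20}$$

*Suppose $l<n/2$.* Since $d_0=1$ and $d_l\ge0$, concavity gives $d_j\ge1-j/l$ for $0\le j\le l$. So $\alpha-\beta\ge\frac1{2l}$ and $\Lambda\ge\frac{l+1}2$, whence $k(\alpha-\beta)\ge\frac14$. For $n\ge8$ we have $\Lambda>3$, so $k>3$ and $\Gamma>\frac19$. Therefore

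$$k^2(\alpha-\beta)\Gamma\ge\tfrac1{12}.\tag{21}$$

For $n=7$ and $l=3$, we have $\Lambda_2=2.099\ldots$ and $\Lambda_3=\Lambda_4=2.753\ldots$. These give $k>2.6$, $\alpha-\beta>0.3$ and $\Gamma>1$. Lemma 5 applies in all these cases.

*Suppose $l=n/2$.* For $n\ge7$ and any $3\le l\le n/2$, we have $\Lambda>2.66>45/17$. By (20),

$$\sqrt{\alpha\beta}\le1+\tfrac59\Lambda<k.\tag{22}$$

For $n=6$ we have $\lambda=\frac54+\frac1{\sqrt3}$, $\lambda\Lambda_2=\lambda\Lambda_4=3+\frac1{\sqrt3}$ and $\lambda\Lambda_3=\frac{17}4$. So $2\lambda(k-\alpha)=\frac72-2\sqrt3>0$.

The mode $l=n/2$ is an equation of the form (1) on $\mathbb R^2$, with $Rz=\alpha z-k\bar z$ and $\alpha=\beta$. We have just shown that its determinant $\alpha^2-k^2$ is negative, so (R1) applies. This proves part 1.

### 4.5 Sharpness and growth

At $e=0$, the eigenvalues of $M$ are $\exp(2\pi i\omega)$, where $\omega$ runs over the roots of
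$$f(\omega)=(\omega^2+2\omega+\alpha)(\omega^2-2\omega+\beta)-k^2.$$
Let $n\ge7$. For $l\ge3$, (22) gives $f(0)<0$. For $l=2$, (18) and (19) give
$$f(\tfrac34)\le\tfrac9{16}\big(\tfrac{121}{16}-3\delta-4(3-2\delta)^2\big)<0.$$
So the real quartic $f$ has at least two real roots, and hence at most one root in the open lower half-plane. Together with part 1, this proves part 2.

For part 3, take $l=\lfloor(n-1)/2\rfloor$. The term $j=1$ in $\Lambda_{l-1}$ and the bound $S\le Cn\log n$ give $\beta\ge cn^2/\log n$. The product in (12) is at least $\exp(c\sqrt\beta)$, so $\Sigma\ge k\exp(c\sqrt\beta)$. Now use (13), (21) and $\operatorname{spr}M\ge\frac14|\operatorname{tr}M|$. The case $e=0$ follows by continuity. ∎

## 5. Arbitrary configurations: proof of Theorem 2

Both assertions are trivial for bounded $t$. So assume that $t$ is large, which forces $\mu$ to be small. Let $s^2$ be the largest eigenvalue of $R|_W$.

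### Step 1: $s$ is large

By (2),

$$\langle Rv,v\rangle+\langle RJv,Jv\rangle=2\|v\|^2+\frac1\lambda\sum_{j<h}\frac{m_jm_h|v_j-v_h|^2}{r_{jh}^3}.\tag{23}$$

This is positive and $JW=W$, so $\|R|_W\|=s^2$.

Normalize $\sum m_j=1$, and scale lengths so that $\max_j\sum_{h\ne j}m_hr_{jh}^{-3}=\mu$. A unit square then carries mass at most $(1+2^{3/2})\mu$. So a disc of radius $r\ge1$ carries mass at most $C\mu r^2$. It follows that $I\ge c/\mu$ and
$$\sum_{h\ne j}\frac{m_h}{r_{jh}}\le\mu+\int_1^\infty\min(1,C\mu r^2)\frac{dr}{r^2}\le C\sqrt\mu.$$
Hence $\lambda\le C\mu^{3/2}$.

Apply (23) to a vector supported on a body that attains the maximum above. This shows that $R$ has an eigenvalue at least $\mu/(2\lambda)\ge c\mu^{-1/2}$. Since this exceeds $3$, it is an eigenvalue of $R|_W$. Thus

$$s\ge c\mu^{-1/4}.\tag{24}$$

From now on $R$ means $R|_W$. In Steps 2 and 3 we may assume that $R$ is invertible: otherwise add a small positive multiple of the identity and pass to the limit. Set
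$$L=\begin{pmatrix}0&|R|^{1/2}\\ \operatorname{sgn}(R)|R|^{1/2}&0\end{pmatrix}.$$
This matrix is normal, $L^2=\operatorname{diag}(R,R)$, and the spectrum of $L$ lies in $[-s,s]\cup i[-s,s]$. Put $\rho=1+e\cos\theta$ and $w=(\rho^{-1/2}|R|^{1/2}v,\ v')$. The complexification of (1) becomes

$$dw=\Big(L\,\frac{d\theta}{\sqrt\rho}+\operatorname{diag}\big(-\tfrac12\,d\log\rho,\ -2J\,d\theta\big)\Big)w.\tag{25}$$

### Step 2: a lower bound at $e=0$

The generator is $G=L+\operatorname{diag}(0,-2J)$, and $\|G^2-L^2\|\le4s+4$. By (R3), $G$ has an eigenvalue $\omega$ with $|\omega^2-s^2|\le Cs\log n$.

One of $|\omega\pm s|$ is at least $s$, so the other is at most $C\log n$. The system is Hamiltonian, so $-\omega$ is also an eigenvalue. Hence

$$\log\operatorname{spr}M_0\ge2\pi s-C\log n.\tag{26}$$

With (24), this proves part 2.

### Step 3: an upper bound for complex eccentricity

Put $e=\tanh T$, where $T$ lies in the sector $\Omega=\{|\arg(T+1)|<\varepsilon\}$. Here $\varepsilon$ is a small absolute constant. Let $y$ run along the broken line
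$$(-\infty,-1]\ \cup\ [-1,T]\ \cup\ (T+[0,\infty)).$$
Each of the numbers $\zeta=T,\ y,\ T-y$ satisfies $|\operatorname{Im}\zeta|\le(\tan\varepsilon)\max(1+\operatorname{Re}\zeta,0)$. Therefore, uniformly,

$$1+\exp(-2\zeta)=\big(1+\exp(-2\operatorname{Re}\zeta)\big)(1+O(\varepsilon)).\tag{27}$$

The function $\theta=\int_{-\infty}^ydy/\cosh y$ traces a path of bounded length from $0$ to $\pi$. Along it $\cos\theta=-\tanh y$, so
$$\rho=\frac{\cosh(T-y)}{\cosh T\cosh y},\qquad \frac{d\theta}{\sqrt\rho}=\left(\frac{2(1+\exp(-2T))}{(1+\exp(-2y))(1+\exp(-2(T-y)))}\right)^{1/2}dy.$$
Extend the path by the symmetry $\theta\mapsto-\theta$ to one from $-\pi$ to $\pi$. Let $M(T)$ be the transport matrix of (1) along it, and let $\Pi(T)=\int d\theta/\sqrt\rho$.

The path depends continuously on $T$, has fixed endpoints, and avoids the zeros of $\rho$. So $M$ and $\Pi$ are holomorphic in $\Omega$. For $T\ge0$, $M(T)$ is conjugate to $M_e$. Also $\Pi(0)=2\pi$.

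For small $\varepsilon$, (27) gives three estimates.

* We have $|\arg(d\theta/\sqrt\rho)|\le\pi/4$ along the path.
* We have $\operatorname{Re}\Pi(T)\ge c(2+\operatorname{Re}T)$, because the square root above has modulus at least $c$ for $-2\le\operatorname{Re}y\le\operatorname{Re}T$.
* We have $\int|d\log\rho|\le C(2+\operatorname{Re}T)$. Indeed $d\log\rho/dy=\tanh(y-T)-\tanh y$ is bounded and decays exponentially along the two rays.

By the first estimate and the location of the spectrum of $L$, the Hermitian part of $L\,d\theta/\sqrt\rho$ is at most $s\operatorname{Re}(d\theta/\sqrt\rho)$. The change of variables $(v,v')\mapsto w$ is the same at both endpoints. Gronwall's inequality applied to (25) now gives

$$\log\operatorname{spr}M(T)\le(s+C_1)\operatorname{Re}\Pi(T)\qquad(T\in\Omega),\tag{28}$$

with $C_1$ absolute.

### Step 4: potential theory

We use a standard estimate of Cartan type.

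**Lemma 7.** Let $u\le0$ be subharmonic in the unit disc, with $u(0)\ge-1$. For $0<\epsilon\le1$ and $q>0$,
$$|\{z\in[0,1-\epsilon]:u(z)\le-q\}|\le C\exp(-\epsilon q/4).$$

*Proof.* By the Riesz representation, $-u=h+\int\mathcal G(\cdot,\zeta)\,dm(\zeta)$. Here $h\ge0$ is harmonic, $m$ is a positive measure, and
$$\mathcal G(z,\zeta)=\log\Big|\frac{1-\bar\zeta z}{z-\zeta}\Big|=\frac12\log\Big(1+\frac{(1-|z|^2)(1-|\zeta|^2)}{|z-\zeta|^2}\Big).$$
Evaluating at $0$ gives $h(0)\le1$ and $\int(1-|\zeta|)\,dm\le1$.

Let $z\in[0,1-\epsilon]$. Harnack's inequality gives $h(z)\le2/\epsilon$. Use the first expression for $\mathcal G$ when $1-|\zeta|\ge\epsilon/2$, and the second otherwise. This gives
$$\epsilon\,\mathcal G(z,\zeta)\le(1-|\zeta|)\Big(8+2\log\frac2{|z-\zeta|}\Big).$$
Choose a probability measure $m'\ge(1-|\zeta|)m$ on the disc. By Jensen's inequality,
$$\exp(-\epsilon u(z)/4)\le C\int|z-\zeta|^{-1/2}\,dm'(\zeta).$$
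The integral of the right side over $z\in[0,1]$ is at most $C$. Chebyshev's inequality finishes the proof. ∎

The function $\log\operatorname{spr}M(T)$ is subharmonic. By (26) and (28), for a suitable absolute $C_2$, the subharmonic function
$$u=\frac{\log\operatorname{spr}M-(s+C_1)\operatorname{Re}\Pi}{C_2\log n}$$
satisfies $u\le0$ and $u(0)\ge-1$. If $T\ge0$ and $\tanh T\in E$, then $\operatorname{spr}M(T)=1$. By (24), $u(T)\le-ct$ at such points.

Let $\kappa=\pi/(2\varepsilon)$. The map $z=\frac{(T+1)^\kappa-1}{(T+1)^\kappa+1}$ sends $\Omega$ conformally onto the disc and fixes $0$. For $T\ge0$ we have $1-z\ge(T+1)^{-\kappa}$, and $de/dz$ is bounded. For any $T_0>0$, Lemma 7 therefore gives
$$|E|\le(1-\tanh T_0)+C\exp\big(-ct(1+T_0)^{-\kappa}\big).$$
Take $1+T_0=t^{1/(\kappa+1)}$. After adjusting the constants, $|E|\le C\exp(-t^c)$. For equal masses $t=n^{1/4}/\log n$, which gives the remaining assertion. ∎

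## 6. Equal masses: proof of Theorem 3

Take $m_j=1$ and scale so that $\lambda=1$. Then $I=\sum_{j<h}r_{jh}^{-1}$. Suppose that the circular motion is spectrally stable.

The generator of (1) on $W$ then has purely imaginary spectrum. So the trace of its square, $2\operatorname{tr}R|_W-4(2n-4)$, is nonpositive. By (2), $\operatorname{tr}R|_W=2n-5+2\sum_{j<h}r_{jh}^{-3}$. This gives Roberts's condition

$$\sum_{j<h}r_{jh}^{-3}\le n-\tfrac32.\tag{29}$$

We now bound $I$ from below by a Carlson-type inequality. On the plane, let
$$\varrho(x)=\frac2\pi\sum_j\exp(-2|x-a_j|^2),\qquad D=n+2\sum_{j<h}\exp(-r_{jh}^2).$$
Then $\int\varrho=n$, $\int\varrho^2=D/\pi$, and $V:=\int|x|^2\varrho=I+n/2$. With $q=3V/n$, Cauchy–Schwarz gives
$$2V\le\int(q-|x|^2)_+\,\varrho\le(q^3D/3)^{1/2}.$$
Equivalently,

$$D\,(I+n/2)\ge\tfrac49n^3.\tag{30}$$

**The case $n\ge27$.** Since $r^3\exp(-r^2)<0.41$, (29) gives $D\le1.82n$. So $I\ge0.244n^2-n/2$. On the other hand, Hölder's inequality and (29) give $I\le(n^2/2)^{2/3}n^{1/3}\le0.63n^{5/3}$. Hence
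$$0.244\le0.5/n+0.63n^{-1/3}<0.23,$$
a contradiction.

**The case $11\le n\le26$.** We use the inequality

$$r^{-1}+4.5\exp(-r^2)\le3.2r^{-3}+0.22\qquad(r>0),\tag{31}$$

which is verified below. By (30), the arithmetic–geometric mean inequality, (31) and (29),
$$2n^{3/2}\le I+\tfrac n2+\tfrac94D\le2.75n+3.2(n-1.5)+0.11n(n-1).$$
That is, $2\sqrt n-5.84-0.11n+4.8/n\le0$. But the left side is increasing on $[11,26]$ and exceeds $0.019$ at $n=11$. This is again a contradiction.

**Verification of (31).** We must show that $f_1+f_2\le3.2$, where
$$f_1=r^2-0.22r^3,\qquad f_2=4.5r^3\exp(-r^2).$$
The function $f_1$ increases on $[0,3]$, and everywhere $f_1'\le1.52$ and $f_1\le3.061$. The function $f_2$ is at most $1.85$, is concave on $[1,\sqrt3]$, and decreases for $r\ge\sqrt{3/2}$.

For $r\le1.35$, the sum is at most $1.29+1.85<3.2$. On $[1.35,1.73]$, the tangent to $f_2$ at $1.5$ bounds the sum by
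$$1.29+1.52(r-1.35)+1.61(2.5-r)<3.2.$$
On the remaining intervals, monotonicity gives these bounds.

| Interval | $[1.73,1.84]$ | $[1.84,2]$ | $[2,2.2]$ | $[2.2,2.5]$ | $[2.5,\infty)$ |
|---|---|---|---|---|---|
| $f_1\le$ | 2.02 | 2.24 | 2.50 | 2.813 | 3.061 |
| $f_2\le$ | 1.17 | 0.95 | 0.66 | 0.380 | 0.136 |

Each column sums to less than $3.2$. ∎
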